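# Extending Weyl group invariants by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ólafsson and Wolf proved that when one symmetric space propagates another, Weyl group invariant polynomials and Paley–Wiener functions extend from the smaller Cartan subspace to the larger one. They deduced a Paley–Wiener theorem for direct limits of symmetric spaces. We give one formula that performs the extension for all classical types and both classes of functions, with no loss in the support radius. It uses no invariant theory. Separately, we give a short proof of their abstract restriction criterion, valid for every finite orthogonal group.

## 1. Results

### Notation

Let $V$ be a Euclidean space, identified with its dual. Let $P(V)$ be the ring of polynomials on $V_{\mathbb C}$. For $r>0$, let $PW_r(V)$ be the space of entire functions on $V_{\mathbb C}$ satisfying
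$$|F(z)|\le C_j(1+|z|)^{-j}e^{r|\operatorname{Im}z|}\qquad\text{for all }j.$$
By the classical Paley–Wiener theorem, these are the Fourier transforms $\hat u(z)=\int u(x)e^{-iz\cdot x}dx$ of the smooth functions supported in the ball $|x|\le r$. **The letter $\mathcal A$ stands for either $P$ or $PW_r$.** Both classes are stable under multiplication by polynomials, orthogonal substitutions, and restriction to subspaces.

For a symmetric space $M_n=G_n/K_n$ of compact or noncompact type, let $\mathfrak a_n$ be a Cartan subspace and $W_n$ its Weyl group. The group $\widetilde W_n$ is obtained from $W_n$ by allowing all sign changes in each factor of type $D$. A classical irreducible factor of $(\mathfrak a_n,\widetilde W_n)$ is, up to scale, one of the following pairs $(V_N,\Gamma_N)$. We attach an exponent $d$ to each.

| Type | $V_N$ | $\Gamma_N$ | $d$ |
|---|---|---|---|
| $A$ | $\{x\in\mathbb R^N:\sum x_i=0\}$, $N\ge2$ | permutations | $1$ |
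| $B,C,BC,D$ | $\mathbb R^N$ | signed permutations | $2$ |

The space $M_k\supset M_n$ *propagates* $M_n$ if each restricted Dynkin diagram is unchanged or is lengthened within its classical series. New factors are allowed, and the metrics are compatible. In the coordinates of [OW1, §§2–3], the inclusion $\mathfrak a_n\subset\mathfrak a_k$ is an orthogonal product of inclusions of three kinds:

1. an unchanged factor, with unchanged group;
2. the inclusion of $0$ in a new factor;
3. the inclusion $V_m\subset V_N$ given by appending zeros, with groups $\Gamma_m$ and $\Gamma_N$.

Propagation of complex semisimple Lie algebras has the same description, with $\mathfrak h_{\mathbb R}$ in place of $\mathfrak a$. The following theorem therefore covers that case too.

### The theorems

**Theorem 1 (restriction).** *Suppose that $M_k$ propagates $M_n$.*

**(a)** $\{w|_{\mathfrak a_n}: w\in\widetilde W_k,\ w\mathfrak a_n=\mathfrak a_n\}=\widetilde W_n$.

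**(b)** *For $\mathcal A=P$, and for $\mathcal A=PW_r$ with any $r>0$, the restriction map*
$$\mathcal A(\mathfrak a_k)^{\widetilde W_k}\longrightarrow\mathcal A(\mathfrak a_n)^{\widetilde W_n}$$
*is surjective.*

**(c)** *If $M_n$ has no factor of type $D$, then (a) and (b) also hold for $W_k$ and $W_n$. For $D_m\subset D_N$ with $m<N$, they hold for $W_k$ and $\widetilde W_n$. In that case the induced group is strictly larger than $W_n$, and the Pfaffian $x_1\cdots x_m$ has no $W_k$-invariant extension.*

Let $\mathcal D_n$ be the space of smooth $K_n$-invariant functions on $M_n$ that are supported in the closed ball of radius $r$ about the base point and whose pullback to $\mathfrak a_n$ is $\widetilde W_n$-invariant. Let $\mathcal F_n$ be the spherical transform, shifted by $\rho$ and holomorphically extended in the compact case.

**Theorem 2 (limits).** *Let $M_1\subset M_2\subset\cdots$ be a sequence of propagations. In the noncompact case let $r>0$ be arbitrary. In the compact case let $r$ be admissible, as defined in §4. Then the maps*
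$$C_{k,n}=\mathcal F_n^{-1}\circ\mathrm{res}\circ\mathcal F_k:\mathcal D_k\to\mathcal D_n$$
*are surjective, and the spherical transforms induce a linear isomorphism*
$$\varprojlim\mathcal D_n\;\cong\;\varprojlim PW_r(\mathfrak a_n)^{\widetilde W_n}.$$
*Each limit maps onto every one of its finite levels, and is nonzero.*

**Theorem 3 (abstract criterion).** *Let $W\subset O(V)$ be a finite group, $E\subset V$ a subspace, and $H=\{w|_E:w\in W,\ wE=E\}$. Fix $r>0$. Then $PW_r(V)^W\to PW_r(E)^H$ is surjective if and only if $P(V)^W\to P(E)^H$ is surjective.*

### Previous work

Theorems 1 and 2, and the "if" part of Theorem 3 for reflection groups, are due to Ólafsson and Wolf [OW1]. They were published in [OW2, OW3]; see also [DO]. The simplest previous proof I know is theirs. It has three ingredients.

- Generators of the invariant polynomials are restricted explicitly, separately for types $A$, $B$, $C$ and $D$.
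- Cowling's theorem [Co] extends a Paley–Wiener function from a subspace, though not to a $W$-invariant function.
- Raïs's theorem ([Ra]; see [CD, Appendix B]) says that, for a Weyl group, a basis of $P(V)$ over $P(V)^W$ is also a basis of $PW_r(V)$ over $PW_r(V)^W$. This builds on Chevalley's freeness theorem, and it transfers surjectivity from polynomials to Paley–Wiener functions.

### What is new

We prove Theorem 1 by writing down the extension, in formula (1) below. For $B_1\subset B_2$ the idea fits in one line. If $g$ is even in each variable and $g(x,0)=f(x)$, then
$$\Phi(x,y)=\frac{x^2g(x,y)-y^2g(y,x)}{x^2-y^2}$$
is an invariant extension of $f$.

The whole proof is in §§2–3, and its only outside input is the Euclidean Paley–Wiener theorem. The four computations with generators and the theorems of Chevalley and Raïs are not needed. The one elementary case of Cowling's theorem that we use is proved in full. The proof also gives an explicit linear right inverse to restriction.

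Section 4 passes to the limit as in [OW1], and checks that the compact transform is bijective for a range of radii independent of the rank. Section 5 proves Theorem 3, which is not needed for Theorems 1 and 2. To my knowledge, the removal of the reflection hypothesis there is new.

The symmetrization in (1) is a form of the classical Lagrange operator on symmetric functions; see [FL]. The contribution here is to use it as an extension operator on Paley–Wiener spaces.

## 2. Extension and division

**Lemma 4.** *Let $\ell\neq0$ be a real linear form on $V$, and let $E=\ker\ell$.*

**(E)** *Every $f\in\mathcal A(E)$ extends to some $g\in\mathcal A(V)$, depending linearly on $f$.*

**(D)** *If $F\in\mathcal A(V)$ vanishes on $E$, then $F/\ell\in\mathcal A(V)$. More generally, if $F$ vanishes on distinct real hyperplanes $\ker\ell_1,\dots,\ker\ell_s$, then $F/(\ell_1\cdots\ell_s)\in\mathcal A(V)$.*

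Part (E) is a special case of Cowling's theorem, and part (D) is standard.

*Proof.* Both parts are clear for polynomials. For $PW_r$, use orthogonal coordinates $(x,t)\in E\times\mathbb R$, and scale $\ell$ so that $\ell=t$. Restricting a Fourier transform to $E$ corresponds to integrating in $t$.

(E) Write $f=\hat u$. Fix $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$. Put $h(x)=\sqrt{r^2-|x|^2}$ and
$$v(x,t)=\frac{u(x)}{h(x)}\,\phi\!\left(\frac{t}{h(x)}\right)\quad(|x|<r),\qquad v(x,t)=0\quad(|x|\ge r).$$
Then $v$ is supported in the ball of radius $r$, and $\int v\,dt=u$.

Since $u$ vanishes to infinite order on $|x|=r$, each derivative of $u$ is $O(h^j)$ for every $j$. Each derivative of $h^{-1}\phi(t/h)$ is $O(h^{-m})$ for some $m$, uniformly in $t$. Hence each derivative of $v$ is $O(h^j)$ for every $j$, so $v$ is smooth across $|x|=r$. Take $g=\hat v$.

(D) Write $F=\hat v$, so that $\int v(x,t)\,dt=0$ for all $x$. The function $v_1(x,t)=\int_{-\infty}^t v(x,s)\,ds$ is smooth. It vanishes outside the ball, because each line $x=\text{const}$ meets the ball in an interval or not at all. Thus $F/\ell=i\hat v_1\in PW_r(V)$.

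For several hyperplanes, $F/\ell_1$ still vanishes on the other hyperplanes by continuity, so we can repeat. ∎

## 3. Proof of Theorem 1

**(a)** We argue factor by factor, and only $V_m\subset V_N$ needs comment. The coordinates that vanish identically on $V_m$ are exactly the last $N-m$. An element of $\Gamma_N$ preserving $V_m$ must permute these up to sign, so it restricts to an element of $\Gamma_m$. Conversely, every element of $\Gamma_m$ extends by the identity.

**(b)** By (a), invariants restrict to invariants. To extend an invariant, we may enlarge one factor at a time. For a new factor, apply (E) repeatedly and average over the whole group. That group preserves the old space, so averaging does not change the restriction.

It remains to add one coordinate to one factor. Collect the other factors into a space $Y$ with group $\Gamma'$, and put
$$V=V_N\times Y,\qquad \Gamma=\Gamma_N\times\Gamma',\qquad E=V_{N-1}\times Y=\{z\in V:z_N=0\}.$$
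Let $H\subset\Gamma$ consist of the elements whose underlying permutation fixes the index $N$. It acts on $E$ through $\Gamma_{N-1}\times\Gamma'$.

Given an invariant $f\in\mathcal A(E)$, take any extension $g\in\mathcal A(V)$, using (E). Define
$$\boxed{\ \Phi(z)=\frac1{|H|}\sum_{w\in\Gamma}L(wz)\,g(wz),\qquad L(z)=\prod_{i<N}\frac{z_i^d}{z_i^d-z_N^d}.\ }\tag{1}$$
This is a $\Gamma$-invariant function on the set where
$$\Delta(z)=\prod_{i<j\le N}(z_i^d-z_j^d)$$
is nonzero. We check two things.

*First, $\Phi\in\mathcal A(V)$.* Since $\Delta L$ is a polynomial and $\Delta(wz)=\pm\Delta(z)$, we have $\Delta\Phi\in\mathcal A(V)$. The linear factors of $\Delta$ are the $z_i-z_j$ and, if $d=2$, the $z_i+z_j$. They define distinct hyperplanes of $V$.

The reflection in any one of these hyperplanes belongs to $\Gamma$ and interchanges $z_i^d$ with $z_j^d$. It therefore changes the sign of $\Delta\Phi$. So $\Delta\Phi$ vanishes on all these hyperplanes, and (D) gives $\Phi\in\mathcal A(V)$.

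*Second, $\Phi|_E=f$.* The polynomial $\Delta$ is not identically zero on $E$; in type $A$ this uses $N-1\ge2$. By continuity it suffices to consider $z\in E$ with $\Delta(z)\ne0$.

- If $w\notin H$, then $(wz)_i=0$ for some $i<N$, so $L(wz)=0$.
- If $w\in H$, then $(wz)_N=0$, so $L(wz)=1$ and $g(wz)=f(wz)=f(z)$.

Hence $\Phi(z)=f(z)$, which proves (b).

**(c)** If $M_n$ has no factor of type $D$, then any such factor of $M_k$ is new. Our argument for new factors works for every finite group, so it applies to $W_k$.

For $D_m\subset D_N$ with $m<N$, every element of $\Gamma_m$ extends to an element of $W(D_N)$ by a suitable choice of sign in the last coordinate. Thus $W(D_N)$ induces all of $\Gamma_m$. Its invariants therefore restrict to $\Gamma_m$-invariants, and all of these occur by (b). Finally, $x_1\cdots x_m$ is invariant under $W(D_m)$ but not under $\Gamma_m$. ∎

## 4. Proof of Theorem 2

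The definition of $C_{k,n}$ presupposes that, for each single space,
$$\mathcal F_n:\mathcal D_n\to PW_r(\mathfrak a_n)^{\widetilde W_n}\quad\text{is bijective.}\tag{2}$$
Granting (2), Theorem 1(b) makes every $C_{k,n}$ surjective. By the definition of $C_{k,n}$, the $\mathcal F_n$ form an isomorphism of projective systems, so they induce an isomorphism of the limits. Any element at level $n$ lifts successively to levels $n+1,n+2,\dots$, and hence to the limit. Each level is nonzero, since $PW_r(\mathfrak a_n)^{\widetilde W_n}$ contains the Fourier transform of a radial bump function.

It remains to derive (2) from the finite-dimensional Paley–Wiener theorems, which [OW1] also takes as input. We drop the index $n$.

**Noncompact type.** The Helgason–Gangolli theorem [He, Ch. IV, Theorem 7.1] says that, for every $r>0$, the spherical transform is a bijection from the smooth $K$-invariant functions supported in the closed $r$-ball onto $PW_r(\mathfrak a)^W$.

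**Compact type.** As in [OW1], take $G$ simply connected with classical factors. Regard the restricted roots and the set $\Lambda^+$ of spherical highest weights as real vectors in $\mathfrak a$. Ólafsson and Schlichtkrull [OS, Theorem 4.2(i),(ii)] prove the following for small $r$:

> (OS) The spherical Fourier coefficients of the smooth $K$-invariant functions supported in the closed $r$-ball are exactly the sequences $(F(\mu+\rho))_{\mu\in\Lambda^+}$ with $F\in PW_r(\mathfrak a)^W$.

Call $r$ *admissible* if, for each space in the sequence, (OS) holds and $r|\alpha|<\pi/2$ for all restricted roots $\alpha$. This includes the radii used in [OW1, §7].

The coefficients determine the function on $M$. We show that they also determine $F$. In each factor, take positive roots among $e_i$, $2e_i$ and $e_i\pm e_j$ with $i<j$, where the $e_i$ are orthogonal of common length $c$. Some root has length at least $c$, so $2rc<\pi$.

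By the Cartan–Helgason theorem [He, Ch. V, Theorem 4.1], $\mu\in\Lambda^+$ exactly when $\langle\mu,\alpha\rangle/\langle\alpha,\alpha\rangle\in\mathbb Z_{\ge0}$ for all $\alpha>0$. So $\Lambda^+$ contains $2\sum k_ie_i$ for all integers $k_1\ge\dots\ge k_N\ge0$. In type $A$, project this vector to $V_N$.

Suppose $F\in PW_r(\mathfrak a)$ vanishes on $\rho+\Lambda^+$. The function $F(\rho+2\sum k_ie_i)$ has exponential type at most $2rc<\pi$ in each $k_i$. Carlson's theorem [Bo, p. 153] says that an entire function of exponential type less than $\pi$ that vanishes at all large integers is zero. Apply it to $k_1$, then $k_2$, and so on, in each factor in turn. This gives $F=0$. (This is the argument of [OS, §7], with $2e_i$ in place of the fundamental weights, whose lengths grow with the rank.)

**From $W$ to $\widetilde W$.** The factors of type $D$ are $SO_0(p,p)/(SO(p)\times SO(p))$, $SO(2p,\mathbb C)/SO(2p)$, and their compact duals. As in [OW3], conjugation by $\operatorname{diag}(1,\dots,1,-1)$ gives an automorphism $\sigma$ of the symmetric pair, and hence of its simply connected compact dual. It changes the sign of the last coordinate of $\mathfrak a$.

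Thus $\sigma$ preserves the positive roots and $\rho$, and carries the spherical function with parameter $\lambda$ to the one with parameter $\sigma\lambda$. This follows from Harish-Chandra's integral formula in the noncompact case, and from highest weights in the compact case. Hence $\mathcal F(f\circ\sigma)=(\mathcal Ff)\circ\sigma$.

The group $\widetilde W$ is generated by $W$ and these sign changes, and a $K$-invariant function is determined by its pullback to $\mathfrak a$. So the bijections above restrict to (2). ∎

*Remark.* For irreducible compact spaces, the inequality $r|\alpha|<\pi/2$ already implies (OS). Indeed, [OS, Remark 4.3, §§6 and 8] requires in addition only that $r|\beta|<2\pi$ for the long roots $\beta$ of $G$. Choose a long root with $\theta\beta\ne\beta$, where $\theta$ is the involution. Then $\langle\beta,\theta\beta\rangle\le|\beta|^2/2$, so the restricted root $(\beta-\theta\beta)/2$ has length at least $|\beta|/2$, and $r|\beta|<\pi$. Since $c$ is constant under propagation and $|\alpha|\le2c$, every $r<\pi/(4c)$ is admissible for the whole sequence.

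## 5. Proof of Theorem 3

Write $P=P(V)$ and $\mathcal M=PW_r(V)$. For Weyl groups, the next proposition is the spanning half of Raïs's theorem, which is also the half used in [OS]. Our proof combines Noetherian induction with the usual device from Galois theory for separating automorphisms.

**Proposition 5.** *For every finite group $W\subset O(V)$, the invariants $\mathcal M^W$ generate $\mathcal M$ as a $P$-module.*

*Proof.* If $F\in\mathcal M$ vanishes on a subspace $X$, then $F=\sum\ell_jF_j$ with $F_j\in\mathcal M$ and linear forms $\ell_j$ vanishing on $X$. This follows by induction on the codimension: decompose $F$ on a hyperplane containing $X$, extend the terms by (E), subtract, and apply (D).

The linear forms vanishing on $X=\ker(1-w)$ are the forms $\ell-\ell\circ w$. If $I_w$ is the ideal they generate, we obtain
$$F-F\circ w\in I_w\mathcal M\qquad(F\in\mathcal M,\ w\in W).\tag{3}$$

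Let $\mathcal M_0$ be the submodule generated by $\mathcal M^W$, and suppose $\mathcal M_0\ne\mathcal M$. Since $P$ is Noetherian, there is an ideal $I$ maximal subject to
$$Q:=\mathcal M/(\mathcal M_0+I\mathcal M)\ne0.$$
By maximality, $aQ=Q$ for every polynomial $a\notin I$.

Let $S=\{w\in W:I_w\subset I\}$, and note that $1\in S$. For each $w\notin S$, choose a linear form $\ell_w$ with $\ell_w-\ell_w\circ w\notin I$. Put
$$B(z,y)=\prod_{w\notin S}\bigl(\ell_w(y)-\ell_w(wz)\bigr),\qquad b(z)=B(z,z).$$
Each factor of $b$ lies outside $I$, so $bQ=Q$.

On the other hand, for every $F\in\mathcal M$,
$$\sum_{u\in W}B(z,uz)F(uz)\in\mathcal M_0.$$
To see this, expand $B(z,y)=\sum p_j(z)q_j(y)$ and note that each $\sum_u(q_jF)(uz)$ is invariant. The terms with $u\notin S$ are zero. By (3) and the definition of $S$, each term with $u\in S$ is congruent to $bF$ modulo $I\mathcal M$. Therefore $|S|\,bF\in\mathcal M_0+I\mathcal M$. So $bQ=0$, a contradiction. ∎

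*Proof of Theorem 3.* Suppose that restriction of invariant polynomials is surjective. We finish by the averaging step of [OW1]. Extend $f\in PW_r(E)^H$ to $V$ by repeated use of (E). By Proposition 5, the extension has the form $\sum p_jF_j$ with $p_j\in P$ and $F_j\in\mathcal M^W$. Restricting to $E$ and averaging over $H$ gives
$$f=\sum\bar p_j\,F_j|_E,\qquad \bar p_j\in P(E)^H.$$
Choose $q_j\in P^W$ restricting to $\bar p_j$. Then $\sum q_jF_j$ is an invariant extension of $f$.

Conversely, suppose that restriction of invariant Paley–Wiener functions is surjective. Let $p\in P(E)^H$ be homogeneous of degree $m$. Choose a radial $\chi\in PW_r(E)$ with $\chi(0)=1$, and an invariant extension $\Phi$ of $p\chi$. The degree $m$ Taylor term of $\Phi$ is $W$-invariant and restricts to $p$. ∎

## References

[Bo] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[CD] L. Clozel and P. Delorme, Le théorème de Paley–Wiener invariant pour les groupes de Lie réductifs II, *Ann. Sci. École Norm. Sup.* 23 (1990).

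[Co] M. Cowling, On the Paley–Wiener theorem, *Invent. Math.* 83 (1986).

[DO] S. Dann and G. Ólafsson, Paley–Wiener theorems with respect to the spectral parameter, arXiv:1012.1801.

[FL] A. M. Fu and A. Lascoux, Partition analysis and symmetrizing operators, arXiv:math/0404064.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[OS] G. Ólafsson and H. Schlichtkrull, A local Paley–Wiener theorem for compact symmetric spaces, *Adv. Math.* 218 (2008), 202–215; arXiv:0705.0256.

[OW1] G. Ólafsson and J. A. Wolf, Weyl group invariants and application to spherical harmonic analysis on symmetric spaces, arXiv:0901.4765.

[OW2] G. Ólafsson and J. A. Wolf, Extension of symmetric spaces and restriction of Weyl groups and invariant polynomials, *Contemp. Math.* 544 (2011); arXiv:1012.0550.

[OW3] G. Ólafsson and J. A. Wolf, The Paley–Wiener theorem and limits of symmetric spaces, *J. Geom. Anal.* 24 (2014); arXiv:1101.4419.

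[Ra] M. Raïs, Groupes linéaires compacts et fonctions $C^\infty$ covariantes, *Bull. Sci. Math.* 107 (1983).
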